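\documentclass{article}
\usepackage[totalwidth=400pt,totalheight=620pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZC}{\mathcal{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\NI}{\mathfrak{N}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\sloppy
\title{Irreducible components of the equivariant Hilbert schemes of surfaces}
\author{Claude}
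\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
Let $G$ be a linearly reductive group scheme acting on a smooth surface, in any characteristic. We prove that the irreducible components of the scheme of invariant finite subschemes are classified by their Hilbert functions, and we compute their birational types. The same results hold for tame orbifold surfaces.

The hypothesis on $G$ cannot be removed. In characteristic zero, we find all the closed subgroups of $GL_2$ whose equivariant Hilbert schemes with fixed Hilbert function are all smooth and irreducible. For some connected subgroups, these schemes have arbitrarily many connected components.

\section*{Introduction}

Let $k$ be an algebraically closed field of any characteristic. A \emph{surface} is a smooth irreducible quasi-projective surface over $k$, and a \emph{group} is an affine group scheme of finite type over $k$, possibly non-reduced. The Hilbert scheme $\HH(X)$ of finite subschemes of a surface $X$ is smooth, with one irreducible component for each length \cite{Fo}. When a group $G$ acts on $X$, the fixed scheme $\HH^G=\HH^G(X)$ parametrizes the invariant subschemes, and the length no longer separates the components.

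For a one-dimensional torus acting linearly on the plane, Evain \cite{Ev} showed that the missing invariant is the Hilbert function: the invariant ideals with a given Hilbert function form a smooth irreducible variety. We ask for which surfaces and which groups this remains true.

Suppose that $G$ is linearly reductive. We define the \emph{Hilbert function} of an invariant finite subscheme $Z$ on the equivariant coherent sheaves $\FF$ on $X$ by
$$
H_Z(\FF)=\sum_{i=0}^2(-1)^i\dim H^0\bigl(X,\mathcal{T}or_i(\FF,\OO_Z)\bigr)^G .
$$
For a vector bundle, this is $\dim H^0(Z,\FF|_Z)^G$. For a linear action on the plane, giving $H_Z$ is the same as giving the representation $H^0(\OO_Z)$, so that we recover the usual notion. Let $\HH^G(H)$ be the locus where $H_Z=H$. It is open and closed in $\HH^G$.

\begin{thm}\label{main}
Let $G$ be a linearly reductive group acting on a surface $X$. Every nonempty $\HH^G(H)$ is smooth and irreducible. The same is true for the Hilbert scheme of zero-dimensional substacks of a tame orbifold surface.
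\end{thm}

Several cases were known. Evain's theorem extends a result of Iarrobino \cite{Ia77}, and was carried over to toric surfaces in \cite{Ev2}. Maclagan and Smith \cite{MS} treated all diagonalizable groups acting linearly on the plane. They also work over $\ZZ$ and allow ideals of infinite colength, which we do not consider. For finite subgroups of $SL_2(\mathbb C)$, the schemes in question are quiver varieties, which are connected by Crawley-Boevey \cite{CB}; see \cite{Pa}, and \cite{KMO} for symplectic actions on K3 and abelian surfaces. On complex orbifold surfaces with isolated stacky points, Huang \cite{Hu} proved connectedness for the class of $n$ ordinary points. Gao \cite{Gao} records smoothness for all numerical classes and studies the cohomology, leaving aside the intersections of stacky curves. Theorem \ref{main} puts no restriction on the class, on the fixed curves or on the characteristic.

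The components can be described. The finite orbits of $G$ are parametrized by a smooth scheme $\Omega$. Its components are isolated points, curves $C$, and at most one surface $\Sigma$, which is birational to $X/G$. Along a curve $C$, the stabilizer acts on the normal direction by a character of order $r_C\in\{2,3,\dots,\infty\}$.

\begin{thm}\label{birat}
In the situations of theorem \ref{main}, every component is birational to a product
$$
\PP^N\times \Sym^n\Sigma\times\prod_C\ \prod_{1\le j<r_C}\Sym^{n_{C,j}}C .
$$
Every finitely supported family of nonnegative integers $(n,n_{C,j})$ occurs, with $n=0$ if $\Sigma$ does not exist.
\end{thm}

One would like to drop the hypothesis on $G$. This is impossible, and for linear actions in characteristic zero we can say exactly what happens. In suitable coordinates, a non-reductive closed subgroup of $GL_2$ is $G=U\rtimes T_G$, where $U\simeq\mathbb G_a$ is generated by the derivation $\partial=y\,\partial/\partial x$ and $T_G$ is a closed subgroup of the diagonal torus $T$. The characters of $T_G$ grade $k[x,y]$. The Hilbert function of an invariant ideal is now taken for this grading; it records the Jordan--H\"older factors of the quotient. Put
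$$
\xi=\deg x,\qquad \delta=\deg\partial=\deg y-\deg x,\qquad L=\{(s,t)\in\ZZ^2:\ s\xi=t\delta\}.
$$

\begin{thm}\label{nonred}
Suppose that $k$ has characteristic zero and that $G=U\rtimes T_G$.
\begin{itemize}
\item[a)] If $L=0$, or if $L=\ZZ(s,t)$ with $st<0$, every nonempty $\HH^G(H)$ is a reduced point.
\item[b)] If $L=\ZZ(0,t)$ with $t\ge1$, every nonempty $\HH^G(H)$ has one point, and some are not reduced.
\item[c)] If $L=\ZZ(s,0)$ with $s\geq1$, or if $L=\ZZ(1,t)$ with $t\ge1$, every nonempty $\HH^G(H)$ is connected, and some are reducible.
\item[d)] If $L=\ZZ(s,t)$ with $s\ge2$ and $t\ge1$, then for every $N\geq 1$ some $\HH^G(H)$ has exactly $N$ points.
\item[e)] If $L$ has rank two, some $\HH^G(H)$ is reducible.
\end{itemize}
Consequently, for a closed subgroup $G$ of $GL_2$, all the nonempty $\HH^G(H)$ are smooth and irreducible if and only if $G$ is reductive or is conjugate to a group of case a).
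\end{thm}

For instance, take the group of substitutions $x\mapsto\lambda x+\mu y$, $y\mapsto\lambda^3y$. The ideals $(x^9,x^2y,xy^2,y^3)$ and $(x^5,x^4y,x^3y^2,y^3)$ are the only two points of one of its Hilbert schemes. We do not decide for which groups of case e) connectedness alone survives.

\medskip\noindent\textbf{On the proof.}
Smoothness in theorem \ref{main} is a general fact about fixed schemes, so the question is connectedness. The earlier proofs for tori go through monomial ideals, which are not available for a general group. We look instead at a general point of a component.

A dimension count shows that such a point is a disjoint union of pieces of three kinds: orbits parametrized by $\Sigma$, explicit thickenings of the orbits parametrized by the curves $C$, and subschemes which cannot leave an isolated orbit. The pieces of the last kind form projective components, which we call cores. The main step is to show that a core is determined by the alternating sum of the equivariant Betti numbers of its members. To do this, we join two Hilbert--Burch matrices by a line. Along such a line, part of the subscheme could escape from the origin, but this is exactly what cannot happen for a core. It remains to recover the pieces from the Hilbert function.

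Some of the tools are classical. The use of Hilbert--Burch matrices as parameters comes from Ellingsrud \cite{El} and Schaps \cite{Sc}, and the reduction to pieces supported at one point from Iarrobino \cite{Ia73}. The thickenings along curves appear for tori in \cite{Ev2}. The removal of a part of the socle in proposition \ref{rational} is modelled on Nakajima's correspondences \cite{Na}.

\medskip\noindent\textbf{By-products of the proof.}
We obtain a new proof of Evain's theorem, and of the theorem of Maclagan and Smith for ideals of finite colength over a field, with no order on staircases. The proof of theorem \ref{nonred} shows that some of the schemes $\HH^G(H)$ have symmetries which do not come from automorphisms of the plane: they are flows of differential operators of higher order.

\section{The subschemes $\HH^G(H)$ and the variety of orbits}\label{s1}

In this section, we show that the Hilbert function is locally constant, we describe the action near a finite orbit, and we construct $\Omega$. The group $G$ is linearly reductive until the end of section \ref{s4}. Points are closed points, and the empty subscheme is allowed.

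\subsection{Hilbert functions}

The fixed scheme of a linearly reductive group on a smooth scheme is smooth, and its tangent spaces are the invariant parts of the ambient ones \cite[A.8.10]{CGP}. Thus $\HH^G$ is smooth, and its connected components are irreducible. Its dimension at $Z$ is
$$
d(Z)=\dim\Hom(I_Z,\OO_Z)^G.
$$
Both $d(Z)$ and $H_Z$ are additive for disjoint unions.

\begin{lm}\label{constant}
The function $H_Z$ is constant on each component of $\HH^G$.
\end{lm}
\begin{proof}
It is enough to consider an invariant flat family $\ZC$ over a smooth connected affine curve $B$. Let $M_i$ be the module of invariant sections of $\mathcal{T}or_i(\mathrm{pr}_X^*\FF,\OO_\ZC)$. It is finitely generated over $\OO(B)$, and zero for $i>2$. Let $b\in B$; after shrinking $B$, it has an equation $t$. Taking invariants is exact, so the sequence $0\to\OO_\ZC\stackrel{t}{\to}\OO_\ZC\to\OO_{Z_b}\to0$ gives
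$$
H_{Z_b}(\FF)=\sum(-1)^i\bigl(\dim M_i/tM_i-\dim\ker(t|M_i)\bigr)=\sum(-1)^i\,\mathrm{rank}\,M_i .\qedhere
$$
\end{proof}

Suppose that $G$ acts linearly on the plane. The sheaves $\OO\otimes\rho$, with $\rho$ irreducible, show that $H_Z$ determines the representation $H^0(\OO_Z)$. Conversely, the homotheties degenerate $Z$ to a subscheme supported at the origin, and this changes neither $H_Z$ nor the representation. For such a subscheme, $H_Z$ depends only on the composition factors of $\OO_Z$, which are irreducible representations placed at the origin. So the two data are equivalent.

\subsection{The local model}\label{model}

An invariant finite subscheme $Z$ contains the scheme-theoretic orbit of each of its points. It is therefore a disjoint union of invariant subschemes, each supported on one finite orbit. We call them the \emph{pieces} of $Z$.

Let $\omega=G/K$ be the finite orbit of a point $q$, and let $\n$ be its ideal. The stabilizer $K$ is linearly reductive, because $G/K$ is affine and induction from $K$ to $G$ is then exact. The fibre $V$ of $\n/\n^2$ at $q$ is a representation of $K$. It has dimension two, since $BK$ is a smooth substack of codimension two of the smooth stack $[X/G]$. We put
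$$
S=\Sym V,\qquad \m=VS,\qquad \A=\Spec S,\qquad e(\omega)=\dim V^K.
$$
If $G$ is smooth, $V$ is just the cotangent space of $X$ at $q$.

We use the following theorem of Alper, Hall and Rydh \cite[Theorem 1.2]{AHR}. Let $\XX$ be a quasi-separated algebraic stack, locally of finite type over $k$, with affine stabilizers. Let $q$ be a smooth closed point with linearly reductive stabilizer $K$ and normal space $N$. Then $(\XX,q)$ and $([N/K],0)$ have a common \'etale neighbourhood, whose marked point has stabilizer $K$.

In particular, the infinitesimal neighbourhoods of $\omega$ in $[X/G]$ are isomorphic to those of the origin in $[\A/K]$. We call $(\A,K)$ the \emph{local model} at $\omega$. It has the following properties.
\begin{itemize}
\item The $G$-equivariant coherent sheaves supported on $\omega$ correspond to the $K$-equivariant coherent sheaves supported at the origin, compatibly with invariants and with $\mathcal{T}or$.
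\item The invariant flat families of subschemes on which a power of $\n$ vanishes correspond to those on which a power of $\m$ vanishes.
\end{itemize}
Hence the locus $\HH_\omega\subset\HH^G(X)$ of subschemes supported on $\omega$ is identified with the locus $\HH_0\subset\HH^K(\A)$ of subschemes supported at the origin. At corresponding points, $\HH^G(X)$ and $\HH^K(\A)$ have the same completed local ring.

\subsection{The variety of orbits}

Let $\Omega\subset\HH^G$ be the set of finite orbits, and let $\UU\subset X\times\Omega$ be the universal family.

\begin{lm}\label{orbits}
The set $\Omega$ is open in $\HH^G$, and has dimension $e(\omega)$ at $\omega$. Each component of $\Omega$ has a dense open subset over which $\UU\to X$ is an immersion. At most one component has dimension two.
\end{lm}
\begin{proof}
The orbits are the minimal nonempty invariant subschemes. The pairs $Z'\subset Z$ of invariant subschemes of given lengths form a scheme which is proper over $\HH^G$. So minimality is an open condition.

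In the local model, the invariant subschemes of length one are parametrized by the linear space $\A^K$. This gives the dimension. The universal family in the model is $\A^K\subset\A$, and the preimage of the origin in this family is the fibre over $0$. Hence the scheme-theoretic preimage of $\omega$ under $\UU\to X$ is the fibre $\UU_\omega=\omega$. It follows that every nonempty fibre of $\UU\to X$ is a reduced point.

Restrict $\UU$ to one component of $\Omega$. The map to $X$ is then finite over an open set containing the generic points of its image, and it is a closed immersion there by Nakayama's lemma. Since $\UU$ is finite and flat over $\Omega$, this proves the second claim. Finally, two components of dimension two would give two disjoint nonempty open subsets of $X$.
\end{proof}

If the two-dimensional component $\Sigma$ exists, the lemma shows that an open subset of $\Sigma$ is the quotient of an invariant open subset of $X$.

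\section{Description of the pieces in the plane}\label{s2}

This section takes place in a local model. Thus $K$ is any linearly reductive group, $V$ is a representation of dimension two, and $e=\dim V^K$. If $e=1$, we write $V=kx\oplus ky$, where $x$ is invariant and $K$ acts on $y$ by a character $\chi\ne1$ of order $r\le\infty$.

\subsection{The pieces of a general subscheme}

\begin{defi}
A core is a component of $\HH^K(\A)$ all of whose members are supported at the origin. The empty subscheme counts as a core.
\end{defi}

A core is smooth and projective, and it is stable under the homotheties. In particular, it contains a homogeneous ideal. For $Z\in\HH_0$, let $p(Z)$ be the dimension of $\HH_0$ at $Z$.

\begin{prop}\label{elementary}
If $Z\in\HH_0$ is not empty, then $d(Z)\ge p(Z)+e$. Suppose that equality holds.
\begin{itemize}
\item If $e=0$, then $Z$ lies on a core.
\item If $e=1$, the ideal of $Z$ is $(x,y^j)$ with $1\le j<r$.
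\item If $e=2$, then $Z$ is a reduced point.
\end{itemize}
\end{prop}
\begin{proof}
Let $P$ be the component of $\HH^K(\A)$ containing $Z$, and let $Q$ be an irreducible component of $\HH_0$ of dimension $p(Z)$ through $Z$. The translations give an injective map $\A^K\times Q\to P$, whence the inequality.

In case of equality, this map is dominant. Then every member of $P$ is supported at a single point of $\A^K$, since this is a closed condition. This settles the case $e=0$. If $e=2$, the action is trivial, and the general member of $P$ is reduced by \cite{Fo}. So the length is one.

Suppose that $e=1$. The diagonal torus commutes with $K$, so $P$ contains a monomial ideal $J$. Let $\mu_0\ge\mu_1\ge\cdots$ be the heights of the columns of its staircase, and choose distinct scalars $c_i$. As in \cite{Ha}, consider for $t\neq0$ the invariant subscheme
$$
Z_t=\coprod_i\ \{x=tc_i,\ y^{\mu_i}=0\}.
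$$
If $x^ay^b\in J$, then $y^b\prod_{i<a}(x-tc_i)$ vanishes on $Z_t$. Comparing lengths, we see that $Z_t$ tends to $V(J)$ as $t\to0$. So $Z_t\in P$, and there is only one column: $J=(x,y^j)$. If we had $j\ge r$, the ideals $(x,y^{j-r}(y^r-t))$ would be members of $P$ not supported on $\A^K$. Hence $j<r$.

The representation $\OO_Z$ is therefore $1\oplus\chi\oplus\dots\oplus\chi^{j-1}$, and its only invariants are the constants. The nilpotent invariant $x$ must vanish on $Z$. So the ideal of $Z$ is $(x,y^j)$.
\end{proof}

\subsection{Connecting two cores}

For an invariant ideal $I$ of finite colength, we define an element of the representation ring of $K$ by
$$
\Delta(I)=\sum(-1)^i[\Tor_i^S(S/I,k)]=(1-[V]+[\Lambda^2V])\,[S/I].
$$
The second equality comes from the Koszul complex. It shows that $\Delta$ is constant on each component. We also have
\begin{equation}\label{betti}
[I/\m I]-[\Tor_1^S(I,k)]=1-\Delta(I),\qquad \Tor_1^S(I,k)=\Lambda^2V\otimes\mathrm{soc}(S/I),
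\end{equation}
where $\mathrm{soc}(S/I)=(I:\m)/I$.

We recall the Hilbert--Burch theorem \cite[Theorem 20.15]{Ei}. An ideal of finite colength with a resolution $0\to S^m\to S^{m+1}\to I\to0$ is generated by the $m$-minors of the matrix. Conversely, in a regular local ring, if the $m$-minors of an $(m+1)\times m$ matrix generate a proper ideal of codimension at least two, the quotient is Cohen--Macaulay of codimension two.

\begin{prop}\label{cores}
Two cores with the same $\Delta$ are equal.
\end{prop}
\begin{proof}
Choose homogeneous ideals $I$ and $I'$ in the two cores $P$ and $P'$. By linear reductivity, their minimal graded resolutions can be made equivariant:
$$
0\to S\otimes W_1\to S\otimes W_0\to I\to0,\qquad 0\to S\otimes W'_1\to S\otimes W'_0\to I'\to0 .
$$
We now forget the gradings. By (\ref{betti}), the representations $W_0\oplus W_1'$ and $W_0'\oplus W_1$ are isomorphic. Call them $E_0$, and put $E_1=W_1\oplus W_1'$. Add the identity of $S\otimes W_1'$ to the first resolution, and the identity of $S\otimes W_1$ to the second. We obtain two equivariant maps
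$$
\varphi,\varphi':S\otimes E_1\to S\otimes E_0
$$
whose ideals of maximal minors are $I$ and $I'$.

Let $\ZC\subset\A\times\Spec k[t]$ be defined by the maximal minors of $(1-t)\varphi+t\varphi'$. It is invariant, and its fibres at $t=0$ and $t=1$ are $V(I)$ and $V(I')$. Let $N$ be larger than both colengths. We claim that $\ZC$ is flat over $k[t]$ at the point $(0,0)$, and that $\m^N$ vanishes in its local ring $R$ at this point.

There is nothing to prove if $I=S$. Otherwise $R/tR=S/I$ has finite length, so $\dim R\le1$. By Hilbert--Burch, $R$ is Cohen--Macaulay of dimension one. Hence $t$ is not a zero divisor, which is the flatness. For each $n$, the restriction of $\ZC$ to $k[t]/(t^n)$ is thus an invariant deformation of $V(I)$. It defines a morphism to $\HH^K(\A)$, which factors through the open subscheme $P$. Now $\m^N$ vanishes on each member of $P$, and $P$ is reduced. So $\m^N$ vanishes on the universal family over $P$. Therefore
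$$
\m^NR\subset\bigcap_n t^nR=0,
$$
and the claim is proved. The same claim holds at $t=1$.

Let $\mathcal Y=\ZC\cap V(\m^N)$. This invariant scheme is finite over $k[t]$. By the claim, it is flat over $t=0$ and $t=1$, with fibres $V(I)$ and $V(I')$. The open subset of the line over which it is flat is connected and contains $0$ and $1$. So $P=P'$.
\end{proof}

\subsection{The birational type of a core}

\begin{prop}\label{rational}
Every core is a rational variety.
\end{prop}
\begin{proof}
By Bia\l ynicki-Birula \cite[\S4]{BB}, a smooth irreducible projective variety with an action of $\Gm$ has a dense open subset which is a Zariski locally trivial fibration in affine spaces over a component of the fixed locus. Apply this to the homotheties. We are reduced to proving that every component $P$ of $\HH^{K'}(\A)$ is rational, where $K'=K\times\Gm$. We argue by induction on the length, the case of length zero being trivial.

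Each irreducible representation $\rho$ of $K'$ has a degree. Let $\sigma_\rho(I)$ be its multiplicity in $\mathrm{soc}(S/I)$; this is an upper semicontinuous function of $I$. Let $P^\circ\subset P$ be the dense open set where all the $\sigma_\rho$ are minimal. Among the $\rho$ with $\sigma_\rho>0$ on $P^\circ$, choose one of smallest degree $n$, and let $s$ be its multiplicity. The representation $\tau=\rho\otimes(\Lambda^2V)^{-1}$ has degree $n-2$, so $\sigma_\tau=0$ on $P^\circ$.

For $I\in P^\circ$, let $I^+/I$ be the $\rho$-isotypic part of the socle. It has constant dimension, so $I\mapsto I^+$ is a morphism from $P^\circ$ to a component $Q$ of smaller length. The ideals $I$ and $I^+$ differ only in degree $n$. Their quotients have therefore the same socle in degree $n-2$, and $I^+$ lies in the open set $Q^\circ=\{\sigma_\tau=0\}$.

By (\ref{betti}), the spaces $\Hom_{K'}(\rho,J/\m J)$ have constant dimension for $J\in Q^\circ$. They form a vector bundle. The Grassmann bundle $F\to Q^\circ$ of its quotients of rank $s$ parametrizes the pairs of invariant ideals $I\subset J$ with
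$$
J\in Q^\circ,\qquad \m J\subset I,\qquad J/I\simeq\rho^{\oplus s}.
$$
We have morphisms $f:P^\circ\to F$, $I\mapsto(I,I^+)$, and $g:F\to\HH^{K'}(\A)$, $(I,J)\mapsto I$, and $g\circ f$ is the inclusion. Since $F$ is irreducible, $g(F)\subset P$. If $(I,J)\in F$ and $I\in P^\circ$, then $J/I$ is contained in $I^+/I$ and has the same dimension, so $J=I^+$. Thus $f$ is an isomorphism from $P^\circ$ onto $g^{-1}(P^\circ)$. So $P$ is birational to the product of $Q$ and a Grassmannian.
\end{proof}

\section{The families attached to the curves}\label{s3}

We return to the surface $X$. Let $C$ be a component of dimension one of $\Omega$. The goal of this section is to move the subschemes $(x,y^j)$ along $C$, and to find line bundles which detect them. For $\omega\in C$, we keep the notation $x,y,\chi,r$ of section \ref{s2}.

\begin{prop}\label{curves}
a) The order $r=r_C$ does not depend on $\omega\in C$.

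b) For $1\le j<r_C$, let $\omega_j$ be the subscheme supported on $\omega$ whose ideal in the local model is $(x,y^j)$. Then $\omega\mapsto\omega_j$ is an \'etale morphism $C\to\HH^G$.

c) There is an invariant effective divisor $D$ on $X$ with the following properties. For all but finitely many $\omega\in C$, the line bundle $\OO(-D)|_\omega$ corresponds to $\chi$. Only finitely many points of $\Omega\setminus C$ are orbits which meet $D$.
\end{prop}
\begin{proof}
Let $\NI$ be the ideal of $\UU_C$ in $X\times C$. The scheme $\UU_C$ is flat over $C$, and its fibres are regularly embedded in $X$. So the sheaves $\NI^i/\NI^{i+1}$ are flat over $C$, and their formation commutes with base change. In particular,
$$
\dim(\n^i/\n^{i+1})^G=\dim(\Sym^iV)^K=1+\lfloor i/r\rfloor
$$
does not depend on $\omega$. This proves a).

Inside $V(\NI^j)$, let $\ZC_j$ be the subscheme defined by the invariant sections of $\NI/\NI^j$, taken locally over $C$. This construction commutes with base change on $C$. Since $j<r$, the invariants of $\m/\m^j$ are spanned by the powers of $x$. So the fibre of $\ZC_j$ at $\omega$ is $\omega_j$. The sheaf $\OO_{\omega_j}$ has the same composition factors $1,\chi,\dots,\chi^{j-1}$ as $\n^{j-1}/\n^j$. Its length is therefore constant, and $\ZC_j$ is flat over $C$.

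The differential of the resulting morphism sends the deformation $(x-\varepsilon,y)$ to $(x-\varepsilon,y^j)$, so it is not zero. The tangent space $\Hom((x,y^j),k[y]/(y^j))^K$ has dimension one: $x$ must go to a constant, and $y^j$ to zero because $\chi^j$ does not occur in $k[y]/(y^j)$. This proves b).

By lemma \ref{orbits}, there is a dense open $C'\subset C$ such that $\UU_{C'}$ is a locally closed subscheme of $X$. It has pure dimension one and no embedded point, since it is finite and flat over $C'$. Its scheme-theoretic closure is thus an invariant Cartier divisor $D$, and $D\setminus\UU_{C'}$ is finite. This gives the last claim of c). An orbit $\omega\in C'$ is a fibre of the invariant flat map $\UU_{C'}\to C'$, so its conormal bundle in $D$ is equivariantly trivial. We get an exact sequence
$$
0\to\OO(-D)|_\omega\to\n/\n^2\to\OO_\omega\to0 .
$$
Since $V=1\oplus\chi$, the first term corresponds to $\chi$.
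\end{proof}

\section{Uniqueness of the type and conclusion of the proof}\label{s4}

\subsection{The equivariant case}

We attach a type to each component of $\HH^G$, and we show that the Hilbert function determines the type.

\begin{defi}
A type $\theta$ consists of
\begin{itemize}
\item an integer $n\ge0$, which is zero if $\Sigma$ does not exist;
\item an integer $n_{C,j}\ge0$ for each curve $C$ of $\Omega$ and each $1\le j<r_C$;
\item a core $P_\omega$ of the local model at each isolated point $\omega$ of $\Omega$.
\end{itemize}
We require that almost all the integers be zero and almost all the cores be the empty subscheme.
\end{defi}

Let $M_\theta$ be the open subset of
$$
\Sym^n\Sigma\times\prod_{C,j}\Sym^{n_{C,j}}C\times\prod_\omega P_\omega
$$
where all the chosen orbits are distinct. It is smooth, irreducible and not empty. To a point of $M_\theta$, we associate the disjoint union of the orbits chosen in $\Sigma$, of the subschemes $\omega_j$ for the orbits $\omega$ chosen in the factors $\Sym^{n_{C,j}}C$, and of the chosen members of the cores.

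\begin{prop}\label{types}
This defines an open immersion $M_\theta\to\HH^G$. Every component of $\HH^G$ contains some $M_\theta$.
\end{prop}
\begin{proof}
The map is a morphism when the orbits are ordered, and it descends because the symmetric groups act freely. It is injective, since a subscheme determines its pieces. The tangent space at a subscheme is the direct sum of the tangent spaces at its pieces. So the map is \'etale, by lemma \ref{orbits}, proposition \ref{curves} and section \ref{model}. Hence it is an open immersion.

Let $P$ be a component. Consider the tuples $(Z,\omega^1,\dots,\omega^m)\in P\times\Omega^m$ such that the $\omega^i$ are distinct and their union has the same support as $Z$. The number $m$ and the lengths of the $\omega^i$ are bounded, so these tuples form finitely many constructible sets. Their images cover $P$. One of them therefore contains an irreducible locally closed subset $B$ which dominates $P$.

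Take a point $(Z,\omega^1,\dots,\omega^m)$ of $B$, and let $Z^i$ be the piece of $Z$ on $\omega^i$. The subschemes supported on the union of the $\omega^i$ are parametrized by $\prod\HH_{\omega^i}$. So the fibre of $B\to\Omega^m$ has dimension at most $\sum p(Z^i)$ at our point. Using lemma \ref{orbits} and proposition \ref{elementary}, we obtain
$$
\dim P\le\dim B\le\sum_i\bigl(e(\omega^i)+p(Z^i)\bigr)\le\sum_i d(Z^i)=d(Z)=\dim P .
$$
Thus every $Z^i$ is in the equality case of proposition \ref{elementary}. This says that $Z$ belongs to some $M_\theta$.
\end{proof}

\begin{prop}\label{unique}
If the members of $M_\theta$ and $M_{\theta'}$ have the same Hilbert function, then $\theta=\theta'$.
\end{prop}
\begin{proof}
Let $Z\in M_\theta$, and let $\omega=G/K$ be an isolated point of $\Omega$. A representation $\rho$ of $K$ defines an equivariant vector bundle $\FF_\rho$ on $\omega$, which we view as a sheaf on $X$. Only the piece of $Z$ on $\omega$ contributes to $H_Z(\FF_\rho)$, and the local model gives
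$$
H_Z(\FF_\rho)=\dim\bigl(\rho\otimes\Delta(P_\omega)\bigr)^K .
$$
So the Hilbert function determines $\Delta(P_\omega)$. By proposition \ref{cores}, the types $\theta$ and $\theta'$ have the same cores. We subtract the Hilbert functions of these cores, and we may now assume that they are all empty.

Fix a curve $C$, and let $D$ be its divisor. By lemma \ref{constant}, we may take $Z$ general in $M_\theta$. Then the pieces of $Z$ which do not come from $C$ are disjoint from $D$, and $\OO(-D)$ restricts to $\chi$ on the orbits chosen in $C$.

Let $0\le i<r_C$. A piece disjoint from $D$ contributes $1$ to $H_Z(\OO(iD))$, because its only invariant functions are the constants. A piece $\omega_j$ with $\omega\in C$ contributes the multiplicity of $\chi^i$ in $1\oplus\dots\oplus\chi^{j-1}$, which is $1$ if $i<j$ and $0$ otherwise. Therefore
$$
n_{C,j}=H_Z\bigl(\OO((j-1)D)\bigr)-H_Z\bigl(\OO(jD)\bigr),\qquad n=H_Z(\OO_X)-\sum_{C,j}n_{C,j}.\qedhere
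$$
\end{proof}

\noindent\textbf{Proof of theorems \ref{main} and \ref{birat} for a group action.}
By propositions \ref{types} and \ref{unique}, two components with the same Hilbert function contain the same $M_\theta$. They are therefore equal, which is theorem \ref{main}. We have shown more precisely that the components are in bijection with the types. The component of type $\theta$ is birational to $M_\theta$, and the cores are rational by proposition \ref{rational}. This is theorem \ref{birat}.\qed

\subsection{The orbifold case}

By a tame orbifold surface, we mean a smooth irreducible separated Deligne--Mumford stack $\XX$ of finite type and dimension two, whose stabilizers have order invertible in $k$, whose generic stabilizer is trivial, and whose coarse space $\pi:\XX\to Y$ is quasi-projective.

Such a stack is a global quotient \cite[Theorem 2.18]{EHKV}. By Olsson and Starr \cite[\S\S5--6]{OS}, it carries a vector bundle $\mathcal E$ whose fibre at each point contains all the irreducible representations of the stabilizer. Moreover, $Z\mapsto\pi_*(\mathcal E^\vee\otimes\OO_Z)$ is a closed embedding of the Hilbert scheme $\HH(\XX)$ of zero-dimensional substacks into the Quot scheme of finite length quotients of $\pi_*\mathcal E^\vee$.

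For a coherent sheaf $\mathcal M$ with finite support, put $\ell(\mathcal M)=\dim\Hom(\mathcal E,\mathcal M)$. This function is additive, positive on nonzero sheaves, and constant in flat families. Conversely, a family over a smooth curve, with finite support over the curve and constant $\ell$, is flat: its torsion has $\ell=0$. The embedding shows that the substacks with given $\ell$ form a quasi-projective scheme, that those which moreover have a given support form a projective scheme, and that the nested pairs with given values of $\ell$ are proper over $\HH(\XX)$. These are the only properties of the length used above.

The theorem quoted in section \ref{model} applies at every point of $\XX$. It shows that the completed local rings of $\HH(\XX)$ are completed tensor products of those of the schemes $\HH^K(\A)$. So $\HH(\XX)$ is smooth. We now make the following replacements:
\begin{center}
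\begin{tabular}{l|l}
group action & orbifold\\ \hline
equivariant sheaf, invariant subscheme & sheaf, substack\\
finite orbit & residual gerbe of a point\\
invariant sections & sections on the stack\\
length & $\ell$
\end{tabular}
\end{center}
Taking sections is exact on sheaves with finite support and commutes with base change in families, by tameness. With these replacements, the proofs of lemmas \ref{constant} and \ref{orbits} and of propositions \ref{curves}, \ref{types} and \ref{unique} are unchanged. Section \ref{s2} concerns only the local models. This completes the proof of theorems \ref{main} and \ref{birat}; here $\Sigma$ is birational to $Y$.\qed

\begin{rem}
Every coherent sheaf on $\XX$ is a quotient of a sum of bundles $\mathcal E\otimes\pi^*\OO_Y(-m)$, and so has a finite resolution by vector bundles. Hence $H_Z$ is determined by its values on vector bundles. It is the numerical type used in \cite{Gao}.
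\end{rem}

\section{Non-reductive groups}

In this section, we prove theorem \ref{nonred}. The characteristic is zero and $S=k[x,y]$.

The unipotent radical of a non-reductive closed subgroup of $GL_2$ is conjugate to $U$, whose normalizer is $U\rtimes T$. This gives the form $G=U\rtimes T_G$. The invariant ideals are the homogeneous ideals stable under $\partial$. Those of finite colength are supported on the line $y=0$, since $U$ is connected. The tangent space to $\HH^G$ at $I$ consists of the $S$-linear maps $I\to S/I$ of degree zero which commute with $\partial$. The torus $T$ acts on each $\HH^G(H)$, and its fixed points are the monomial ideals. Two monomials have the same degree if and only if their quotient is $x^{s+t}y^{-t}$ with $(s,t)\in L$.

The case $L=0$ is immediate: then $G\supset T$, and $\HH^T(H)$ is empty or a reduced point. The last sentence of the theorem follows from a)--e) and theorem \ref{main}.

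\subsection{The cases with only one point}

Suppose that $L=\ZZ(s,-u)$ with $s\ge0$ and $u\ge1$. This covers b) and the rest of a).

Order the monomials of a graded piece $S_\alpha$ by increasing exponent of $y$. The operator $\Phi=\partial^u\circ x^s$ has degree zero. It sends each monomial to a nonzero multiple of the next one, and the last one, if there is one, to zero. So $S_\alpha$ is a cyclic $k[\Phi]$-module. If $I\in\HH^G(H)$, then $\Phi$ preserves $I$. It is nilpotent on $S/I$, because $y$ is. Therefore $I_\alpha=\Phi^{H(\alpha)}S_\alpha$. Thus $I$ is determined by $H$, and it is a monomial ideal.

\begin{lm}
If $s\ge1$, the tangent space at $I$ is zero. If $s=0$, it is not zero for some $H$.
\end{lm}
\begin{proof}
Since $I$ is stable under $\partial$, it is generated by monomials $g_j=x^{\lambda_j}y^j$ with $\lambda_0>\lambda_1>\dots>\lambda_n=0$.

Suppose that $s\geq1$, and let $\phi$ be a nonzero tangent vector which is an eigenvector of $T$. Up to scalars, it multiplies the monomials by $(x^{s-u}y^u)^m$ for some $m\in\ZZ$. If $m\ge0$, then $\phi(g_j)$ is a multiple of $\Phi^mg_j\in I$, and so $\phi=0$. Hence $m<0$. Put $s'=-ms\ge1$ and $u'=-mu\ge1$, and take the smallest $j$ with $\phi(g_j)\neq0$. Then
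$$
\phi(g_j)=c\,x^{\lambda_j+u'-s'}y^{j-u'},\qquad c\ne0,\quad j\ge u'\geq 1.
$$
Apply $\phi$ to the relation $\partial g_{j-1}=\lambda_{j-1}x^{\lambda_{j-1}-1-\lambda_j}g_j$. Since $\phi(g_{j-1})=0$, we find that $x^{\lambda_{j-1}+u'-1-s'}y^{j-u'}\in I$. This is absurd, because
$$
\lambda_{j-1}+u'-1-s'<\lambda_{j-1}+u'-1\le\lambda_{j-u'} .
$$

Suppose that $s=0$. The space $F$ of forms of ordinary degree $2u-1$ is a single Jordan block of size $2u$ for $\partial$. Let $W=\partial^uF$ and $I=W\oplus(x,y)^{2u}$. The map $\partial^u:F/W\to W$ is an isomorphism of degree zero which commutes with $\partial$. Its inverse, extended by zero on $(x,y)^{2u}$, is a nonzero tangent vector at $I$.
\end{proof}

This proves a) and b).

\subsection{The cases where $\xi$ has finite order}

Suppose that $\xi$ has finite order $s$. This means that $L=\ZZ(s,0)$ or that $L$ has rank two.

If $L=\ZZ(s,0)$, each nonzero $S_\alpha$ is generated over $k[x^s]$ by one monomial. So at most one monomial ideal has Hilbert function $H$. Every point of $\HH^G(H)$ degenerates to a monomial ideal under a one-parameter subgroup of $T$. Hence $\HH^G(H)$ is connected.

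We now construct a reducible $\HH^G(H)$ in both cases. For $a\ne0$ and $i>j\ge0$, the ideal $((x-a)^i,(x-a)^jy,y^2)$ is stable under $\partial$ and under the stabilizer of the point $(a,0)$ in $T_G$. Let $Z_a(i,j)$ be the union of the $s$ translates under $T_G$ of the corresponding subscheme. For nonzero $a,b$ with $a^s\ne b^s$, put
$$
Z=Z_a(2,1)\amalg Z_b(2,1),\qquad Z'=Z_a(3,2)\amalg Z_b(1,0).
$$
Their rings of functions are induced from the same representation of the stabilizer, namely four copies of the trivial character and two copies of the character of $y$. So they have the same Hilbert function $H$.

If a $U$-invariant subscheme meets the line $y=0$ with multiplicity one at a point, it is reduced there. Indeed, its local ideal contains an element $x-c+yg$, hence also $\partial(x-c+yg)=y(1+y\,\partial g/\partial x)$, hence $y$. It follows that a $U$-invariant subscheme of length three which meets the line in length at most two is supported at one point.

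A deformation of $Z$ over $k[[t]]$ splits into $2s$ families of length three, each invariant under $U$. By semicontinuity, their generic fibres meet the line in length at most two. Thus, on any irreducible component of $\HH^G(H)$ through $Z$, the general member has length three at each of its points. All the members of this component then have local lengths divisible by three. Since $Z'$ has local lengths five and one, $\HH^G(H)$ is reducible. This proves e) and the first half of c).

\subsection{The cases with positive weights}

Suppose finally that $L=\ZZ(s,t)$ with $s,t\ge1$. Give $x$ the weight $t$ and $y$ the weight $s+t$, so that $\partial$ has weight $s$. The weight of a monomial depends only on its degree. The spaces $S_\alpha$ have finite dimension, and $\HH^G(H)$ is closed in a product of Grassmannians.

\begin{prop}
If $s=1$, every nonempty $\HH^G(H)$ is connected.
\end{prop}
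\begin{proof}
The operator $\Psi=y^t(\partial/\partial x)^{t+1}$ has degree zero. It commutes with $y$ and with $\partial$, and $[\Psi,x]=(t+1)\partial^t$. Hence, for $c\in k$,
$$
x\circ e^{c\Psi}=e^{c\Psi}\circ\bigl(x-c(t+1)\partial^t\bigr).
$$
So $e^{c\Psi}$ transforms a subspace stable under $x$, $y$ and $\partial$ into another such subspace. We obtain an action of $\mathbb G_a$ on the reduced projective scheme underlying $\HH^G(H)$. By Borel's theorem, each connected component contains a fixed point. But $\Psi$ acts on each $S_\alpha$ as a single nilpotent Jordan block, which has only one stable subspace of each dimension. So there is only one fixed point.
\end{proof}

It remains to construct the examples for c) and d). Fix $N\geq1$. The monomials
$$
m_i=x^{(i+1)(s+t)-1}\,y^{(N-1-i)t},\qquad 0\le i<N,
$$
form a basis of one graded piece $S_\alpha$. Let $w$ be their weight. Call $f\in S_\alpha$ \emph{admissible} if it is nonzero and its degree $\deg_xf$ in $x$ is at least $1+t/s$. If $s\ge2$, every nonzero $f$ is admissible. If $s=1$, the $m_i$ with $i\geq1$ are admissible.

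For an admissible $f$, let $I(f)$ be the vector space spanned by the monomials of weight greater than $w+s+t$ and by the elements
$$
x^a\partial^bf,\qquad a,b\geq0,\quad at+bs\le s+t .
$$
Here $b\le\deg_xf$. If $m$ is the monomial of $f$ of highest degree in $x$, that of $x^a\partial^bf$ is therefore $mx^{a-b}y^b$. These monomials are distinct, so the elements $x^a\partial^bf$ are linearly independent. Consequently, the Hilbert function $H$ of $S/I(f)$ does not depend on $f$.

If $f$ is an admissible monomial, then $yf$ is a multiple of $x\partial f$. The other products of the above elements by $y$ have weight greater than $w+s+t$. Since $[\partial,x]=y$, it follows that $I(f)$ is an invariant ideal. It is a point of $\HH^G(H)$.

Conversely, let $I\in\HH^G(H)$. Then $I_\alpha$ is a line $kf$. If $f$ is admissible, $I$ contains $I(f)$, and so is equal to it. In particular $yf\in I(f)$. The solutions $a,b\ge0$ of $a\xi+b\delta=\xi+\delta$ are $(1,1)$, together with $(s+1,0)$ if $t=1$ and $(0,t+1)$ if $s=1$. Thus
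\begin{equation}\label{ode}
yf=c_1\,x\partial f+c_2\,x^{s+1}f+c_3\,\partial^{t+1}f,
\end{equation}
where $c_2=0$ unless $t=1$, and $c_3=0$ unless $s=1$. The terms of highest degree in $x$ show that $c_2=0$ in all cases, and then that $c_1=1/\deg_xf$.

\medskip\noindent\textbf{The case $s\ge2$.}
Equation (\ref{ode}) reads $x\,\partial f/\partial x=(\deg_xf)f$, so $f$ is a monomial. The points of $\HH^G(H)$ are exactly $I(m_0),\dots,I(m_{N-1})$. This proves d). The example of the introduction is the case $s=2$, $t=1$, $N=2$.

\medskip\noindent\textbf{The case $s=1$.}
Take $N\geq4$. Consider the nonempty open subset of $\HH^G(H)$ where $m_{N-1}$ occurs in $f$, and write $f=\sum f_im_i$ with $f_{N-1}=1$. For $i<N-1$, the coefficient of $ym_i$ in (\ref{ode}) expresses $(1-c_1\deg_xm_i)f_i$ as a fixed multiple of $c_3f_{i+1}$, and $1-c_1\deg_xm_i\ne0$. So $f$, and hence $I$, is determined by $c_3$. Our open subset has therefore dimension at most one.

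If $\HH^G(H)$ were irreducible, it would be a point or a projective curve, on which $T$ acts with finitely many fixed points. There would be at most two fixed points. But the $I(m_i)$ with $i\geq1$ give at least three. This proves the second half of c), and completes the proof of theorem \ref{nonred}.\qed

\begin{rem}
In characteristic $p$, theorem \ref{main} fails for finite groups which are not linearly reductive. Let $\ZZ/p$ act by $(x,y)\mapsto(x+y,y)$. The free orbits and the sets of $p$ distinct fixed points form two disjoint nonempty open subsets of $\HH^G$, and their members have the same Jordan--H\"older factors. We have not tried to extend the classification of theorem \ref{nonred} to positive characteristic.
\end{rem}

\end{document}
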